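\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frl}{\mathfrak l}
\newcommand{\sT}{\mathsf T}
\newcommand{\bnbc}{\beta\mathbf{nbc}}
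\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Monodromy on arbitrary families of arrangements]{Monodromy of hypergeometric integrals on arbitrary families of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to scalars, the Zariski closure of the monodromy group of the hypergeometric integrals attached to any algebraic family of arrangements of $n$ hyperplanes with constant matroid. The exponents must satisfy finitely many nonresonance conditions, which depend only on $n$ and not on the family. For a nontrivial family with $3$-connected matroid the group is the special linear group, with exactly two exceptions. Self-dual arrangements give a symplectic or orthogonal group, and Veronese arrangements give an exterior power. For other matroids the group is a product over the $3$-connected components. In particular we find all subvarieties of positive dimension, in any moduli space of arrangements, on which the monodromy drops.
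\end{abstract}

\maketitle

\section{Introduction}

Let $\A=\{H_1,\ldots,H_n\}$ be an essential arrangement of hyperplanes in $\C^\ell$, with complement $M$ and defining polynomials $\alpha_1,\ldots,\alpha_n$. Put $E=\{0,1,\ldots,n\}$, where $0$ labels the hyperplane at infinity. By the matroid of $\A$ we mean the matroid on $E$ of these $n+1$ projective hyperplanes. Let $\beta$ be its beta invariant.

For $\la\in\C^n$ let $U_\la=\prod\alpha_i^{\la_i}$, and let $\calL_\la$ be the local system on $M$ spanned by the branches of $U_\la^{-1}$. Set $\la_0=-\sum_{i=1}^n\la_i$ and $\la(F)=\sum_{e\in F}\la_e$. We call $\la$ \emph{nonresonant} if $\la(F)\notin\Z$ for every proper nonempty $F\subset E$. The cohomology of $\calL_\la$ is then concentrated in degree $\ell$ and has dimension $\beta$.

Suppose that $\A$ varies algebraically, with constant matroid, over a smooth irreducible variety $S$. The groups $H^\ell(M,\calL_\la)$ form a local system $\calH_\la$ on $S$, which governs the analytic continuation of the Aomoto--Gelfand hypergeometric integrals. Falk and Terao \cite{FT} constructed a combinatorial frame for the underlying vector bundle, the $\bnbc$-basis, and proposed the study of the monodromy as an application. The same problem, for an arbitrary matroid, is listed in \cite{Vas}; see also \cite{Kan}. The purpose of this paper is to compute the Zariski closure of the monodromy group, for all matroids and all $S$, under one condition on $\la$.

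Call $\la$ \emph{$c$-generic} if
\[
u_1\la_1+\cdots+u_n\la_n\notin\Z\qquad\text{for all } 0\neq u\in\Z^n \text{ with } \max|u_i|\leq c .
\]
Rational $\la$ are allowed. For these, $\calH_\la$ is an eigenspace in the cohomology of cyclic covers branched along the arrangements. We prove that there is a constant $c=c(n)$ with the following property. Let $\la$ be $c$-generic, and take any family with $3$-connected matroid whose members are not all projectively equivalent. Then, up to scalars, the Zariski closure of the monodromy group is
\begin{itemize}
\item the $\ell$th exterior power of $SL_{n-1}$, if $2\leq\ell\leq n-3$ and the $n+1$ hyperplanes of the general member osculate a rational normal curve;
\item $Sp_\beta$ for odd $\ell$ and $SO_\beta$ for even $\ell$, if $\ell\geq 2$ and the general member is its own Gale dual but is not of the first kind;
\item $SL_\beta$ in all other cases.
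\end{itemize}
For any other connected matroid the group is a product of these. The full statement is Theorem \ref{main}. The base $S$ may be a curve of arbitrary degree in a realization space, and $c$ does not depend on it. We do not compute $c$.

Much is known for particular complete families, often for all exponents. We mention the work of Beukers and Heckman \cite{BH} on ${}_pF_{p-1}$, of Deligne and Mostow \cite{DM} on points on a line, and the papers \cite{MSTY,Xu} on arrangements in general position. The two exceptions above come from known identities: the exterior power structure of Terasoma \cite{Tsm} and Iwasaki--Kita \cite{IK}, and the duality of Kita--Matsumoto \cite{KM}. Our theorem shows that for $3$-connected matroids nothing else makes the group smaller, on any subvariety.

The closest precedent for arbitrary $S$ is the big monodromy theorem of Lawrence and Sawin \cite{LS} for hypersurfaces in abelian varieties. It was extended to higher codimension in \cite{JKLM} and to hypersurfaces in tori in \cite{Ji}. Those papers use convolution groups of perverse sheaves, and the admissible rank one local systems are chosen after the family. For a fixed variation of Hodge structure there are general finiteness theorems for the subvarieties on which monodromy drops \cite{BKU}, but they do not identify these subvarieties.

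In section 2 we study the critical points of $U_\la$ as algebraic functions of $\la$. Their ratios generate a root lattice, and the points themselves form a minuscule Weyl group orbit. This is modelled on Kr\"amer's theory of Gauss maps in abelian varieties \cite{Kr}, although the argument here is elementary. The branch locus involved is the logarithmic discriminant of \cite{KKT}. In section 3 we decide which orbits occur, by deletion and contraction.

In section 4 we turn to the Gauss--Manin connection. In the frame of Falk and Terao it is logarithmic, and the critical points diagonalize its values. From this we compute the Lie algebra that the values generate.

Section 5 contains the main theorem. We first prove it for a fixed family, outside an exceptional set of weights. Then we remove the dependence on the family. Hodge theory shows that, for rational $\la$ in a translate of the matroid polytope, small monodromy forces certain Wronskians to vanish. These are polynomials in $\la$ of degree bounded in terms of $n$. They cannot vanish at all the weights in the polytope that are conjugate to a sufficiently generic one. Section 6 gives examples and consequences.

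For matroid terminology we follow \cite{Ox2}.

\section{Critical points and root systems}

We describe an arrangement by a subspace $V\subseteq\C^E$ of dimension $r=\ell+1$. The hyperplanes are the loci $x_e=0$ in $\PP(V)$, and $\alpha_i=x_i/x_0$. In this section and the next, $E$ is any finite set with $|E|\geq2$, and hyperplanes may coincide. Vectors are multiplied and divided coordinatewise. The complement lies in the torus $T=\mathbb G_m^E/\mathbb G_m$.

We apply matroid terms directly to $V$. The dual is $V^\perp$. The restriction $V|F$ is the projection of $V$ to $\C^F$, the contraction $V/F$ is $\{x\in V\mid x_F=0\}$, and $V\backslash e=V|(E-e)$. Put $\kappa_V(F)=\rk F+\rk(E-F)-r$. Then $V$ is connected if $\kappa_V(F)\geq1$ for all proper nonempty $F$. It is $3$-connected if moreover $\kappa_V(F)\geq2$ whenever $|F|,|E-F|\geq2$.

Recall that $\beta(V)>0$ exactly when $V$ is connected, and that then $\beta(V)=\beta(V\backslash e)+\beta(V/e)$ if $|E|\geq3$. If $V$ is $3$-connected and $|E|\geq4$, both minors are connected, so $\beta(V)\geq2$. By \cite{Ox1}, the $3$-connected matroids with $\beta=2$ or $3$ are
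\begin{equation}\label{small}
\begin{aligned}
\beta=2&:\quad U_{2,4},\ M(K_4);\\
\beta=3&:\quad U_{2,5},\ U_{3,5},\ \mathcal W^3,\ M(\mathcal W_4),\ F_7,\ F_7^* .
\end{aligned}
\end{equation}
The last two are not realizable over $\C$.

Assume from now on that $V$ is connected. Let $\Lambda=\{\la\in\C^E\mid\la(E)=0\}$ and $K=\C(\Lambda)$. A point $x$ of the complement is critical for $U_\la=\prod x_e^{\la_e}$ if and only if $y=\la/x$ lies in $V^\perp$. So we consider the map
\[
\mu:\big((V-0)\times V^\perp\big)/\C^*\longrightarrow\Lambda,\qquad \mu(x,y)=xy,
\]
where $\C^*$ scales $x$ and $y$ inversely. Let $\calX$ be the open subset of the source on which $x\in T$. For general $\la$ there are exactly $\beta$ critical points, all nondegenerate \cite{Var1,OT}.

Let $C(V)\subset T(\overline K)$ be the set of critical points over the generic point of $\Lambda$. For disconnected $V$ it is empty. Let $\widetilde K$ be its splitting field and $W=W(V)$ the Galois group. Since $\calX$ is irreducible, $W$ is transitive on $C(V)$, and each $x\in C(V)$ is a generic point of $\PP(V)$. Let $L(V)\subset T(\overline K)$ be the group generated by the ratios $x'/x$ of critical points. We call $x\in T(\widetilde K)$ a \emph{unit} at a valuation if all its coordinates have the same value.

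The first lemma is the usual deletion-restriction for critical points; compare \cite{DGS}.

\begin{lemma}\label{delete}
Let $|E|\geq3$ and let $v$ be a valuation of $\widetilde K$ above the divisor $\la_e=0$. Then $v$ is unramified. The critical points have representatives with $v(x_f)=0$ for $f\neq e$ and $v(x_e)\in\{0,1\}$. Omitting $x_e$ and reducing at $v$ maps those with $v(x_e)=0$ bijectively to $C(V\backslash e)$, and the others bijectively to $C(V/e)$.
\end{lemma}

\begin{proof}
On the divisors $y_e=0$ and $x_e=0$, the map $\mu$ restricts to the corresponding maps for $V\backslash e$ and $V/e$. Above a general point of $\la_e=0$ these divisors contain $\beta(V\backslash e)$ and $\beta(V/e)$ points. Each is general in its divisor, so only one of $x_e,y_e$ vanishes there. As $\la_e=x_ey_e$, the map $\mu$ is \'etale at each. The two numbers add up to the degree of $\mu$.
\end{proof}

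\begin{lemma}\label{escape}
Let $D\subset\Lambda$ be an irreducible divisor which is not a coordinate hyperplane. Let $x\in C(V)$, and let $v$ be a valuation of $K(x)$ above $D$ at which $x$ is not a unit. Then $v$ is unramified over $K$, and $D=\{\la(F)=0\}$ for some $F$ with $V|F$ and $V/F$ connected.
\end{lemma}

\begin{proof}
For proper nonempty $F$, the bilinear form $\sum_{e\in F}x_ey_e$ on $V\times V^\perp$ vanishes if $x_F=0$ or $y_{E-F}=0$. So it is a bilinear form $b_F(x_F,y_{E-F})$. It is nonzero because $V$ is connected.

We have $v(y_e)=-v(x_e)$. If $F$ is proper, nonempty and of the form $\{e\mid v(x_e)>k\}$, it follows that $\la(F)=b_F(x_F,y_{E-F})$ vanishes on $D$. Hence there is exactly one such $F$, and $D=\{\la(F)=0\}$.

Choose $f\in F$ and $g\notin F$, normalize $x_g=1$, and put
\[
\ep=x_f,\qquad x'=(\ep^{-1}x_F,x_{E-F}),\qquad y'=(\ep y_F,y_{E-F}).
\]
Then $(x',y')\in V_\ep\times V_\ep^\perp$, where $V_\ep$ is $V$ rescaled in the same way. The $V_\ep$ extend to a vector bundle with fiber $V_0=V|F\oplus V/F$ at $\ep=0$. The triples $(\ep,x',y')$ with $x'_f=x'_g=1$ form a birational model of $\calX$, smooth along the irreducible divisor $\ep=0$. The center of $v$ lies in this divisor and dominates $D$, so it equals the divisor. Thus $V|F$ and $V/F$ have critical points for general weights, and are connected. Finally $\la(F)=\ep\,b_F(x'_F,y'_{E-F})$ vanishes to order one along $\ep=0$.
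\end{proof}

\begin{lemma}\label{reflect}
Let $\sigma\neq1$ generate an inertia group in $W$ above a divisor $D\subset\Lambda$. There is a ratio $z\neq1$ of critical points such that $\sigma z=z^{-1}$ and $\sigma x/x\in\{1,z,z^{-1}\}$ for all $x\in C(V)$.
\end{lemma}

\begin{proof}
By Lemma \ref{delete}, $D$ is not a coordinate hyperplane. Work near a general point $\la^0\in D$. By Lemma \ref{escape}, a cycle of $\sigma$ of length $k\geq2$ comes from a point $p^0\in\calX$ above $\la^0$ at which $\mu$ has the local form $(u,t)\mapsto(u,t^k)$. Let $R$ be the divisor $t=0$. Normalize $x_g=1$ for a fixed $g\in E$.

At $q=(x,y)\in R$ the kernel of $d\mu$ is spanned by a vector $(\zeta x,-\zeta y)$, with $\zeta x\in V$, $\zeta y\in V^\perp$ and $\zeta_g=0$. The vector $\zeta$ annihilates the image $Vy+xV^\perp$ of $d\mu$, which is the tangent space of $D$. So we may take $\zeta$ to be a holomorphic conormal field on $D$, the same for all cycles. Put
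\[
\Psi(q,\ep)=\big(x,(1+\ep\zeta)y\big),\qquad \Psi'(q,\ep)=\big((1+\ep\zeta)x,y\big).
\]
Then $\mu\Psi=\mu\Psi'$, so $t(\Psi)^k=t(\Psi')^k$. The $\ep$-derivatives of $t(\Psi)$ and $t(\Psi')$ at $\ep=0$ are different, since the velocities differ by the kernel vector. They have the same modulus, so both are nonzero. Hence $\Psi$ is a local isomorphism at $(p^0,0)$.

Let $(x,y)\neq(x',y')$ be points near $p^0$ with the same image $\la$, and put $z=x'/x=y/y'$. Then $zx\in V$ and $zy'\in V^\perp$, so $q=(x,y')$ lies on $R$ and $z=1+\ep\zeta$ for a small $\ep$. The two points are $\Psi(q,\ep)$ and $\Psi'(q,\ep)$. Thus the first determines the second, and $k=2$.

For any other cycle, take the point $\tilde q$ of its ramification divisor with $\mu(\tilde q)=\mu(q)$. The two points of that cycle above $\la$ are $\Psi(\tilde q,\ep)$ and $\Psi'(\tilde q,\ep)$. Their ratio is again $z$.
\end{proof}

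\begin{proposition}\label{roots}
The group $L(V)$ is the root lattice of a root system with Weyl group $W$. The set $C(V)$ embeds in $T(\overline K)\otimes\R$. After translation it is a product of orbits of minuscule weights, one for each irreducible factor.
\end{proposition}

\begin{proof}
A ratio $z$ of finite order is constant, and then $zV=V$ because critical points are generic in $\PP(V)$. Connectedness gives $z=1$. This proves the embedding.

Since $\Lambda$ is simply connected, $W$ is generated by the inertia groups of divisors. By Lemma \ref{reflect} these act on $L(V)\otimes\R$ as reflections. Every reflection $\sigma\in W$ is conjugate to one of them, so it has a pair $z_\sigma^{\pm1}$ as in that lemma. These elements generate $L(V)$. Since $z_\tau$ is a ratio of critical points, $\sigma z_\tau/z_\tau$ is an integral power of $z_\sigma$. So their images form a root system. The subgroup of $L(V)$ generated by simple roots is stable under $W$, hence is all of $L(V)$; in particular $L(V)$ is torsion free. Finally, move the centroid of $C(V)$ to the origin. Lemma \ref{reflect} says that each coroot takes only the values $0,\pm1$ on $C(V)$.
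\end{proof}

The minuscule orbits are the vertex sets of the following polytopes: the hypersimplices $\Delta(j,m)=\{a\in\{0,1\}^m\mid\sum a_i=j\}$, which include the simplices; the cross-polytopes; the cubes; the half-cubes; and the polytopes of types $E_6$ and $E_7$, with $27$ and $56$ vertices.

\begin{example}\label{veronese}
Let $V=w\,\C[a]_{<r}$, where $w\in T$, the vector $a\in\C^E$ has distinct coordinates, and $2\leq r\leq|E|-2$. The numerator of $\sum\la_e/(t-a_e)$ is a generic polynomial of degree $m=|E|-2$. Its roots $t_1,\ldots,t_m$ have Galois group $S_m$. By partial fractions the points
\[
x_I=w\prod_{i\in I}(a-t_i),\qquad |I|=r-1,
\]
are critical. There are $\beta$ of them. The standard representation of $S_m$ is irreducible, so the points $a-t_i$ are affinely independent in $T(\overline K)\otimes\R$. Hence $C(V)$ is $\Delta(r-1,m)$, and its edges are the ratios $(a-t_i)/(a-t_j)$.
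\end{example}

Suppose now that $E=E_1\sqcup E_2$ with $|E_i|\geq2$ and $\kappa_V(E_1)=1$. Then $V$ is a $2$-sum: there are connected $V_i\subset\C^{E_i\cup p}$ with
\[
V=\{(x_{E_1},x'_{E_2})\mid x\in V_1,\ x'\in V_2,\ x_p=x'_p\}.
\]
Give $p$ the weight $-\la(E_i)$ in $V_i$.

\begin{lemma}\label{sum}
We have $C(V)=C(V_1)\times C(V_2)$ and $W(V)=W(V_1)\times W(V_2)$. Also $L(V)=L(V_1)\oplus L(V_2)$, where a ratio for one summand is extended to the other side by its value at $p$.
\end{lemma}

\begin{proof}
Critical points with $x_p=x'_p=1$ glue to a critical point of $V$, and distinct pairs give distinct points. These are all, since $\beta(V)=\beta(V_1)\beta(V_2)$ \cite{Bry}. The critical points of $V_i$ depend only on $\la_{E_i}/\la(E_i)$, and these two sets of variables are independent.
\end{proof}

By iteration we split $V$ into $3$-connected pieces. Those with at least four elements are the \emph{components} of $V$; the others have $\beta=1$. The elements of a component $V_j$ correspond to the blocks of a partition of $E$, its \emph{branches}. Each branch $F$ has $\kappa_V(F)=1$ and carries the weight $\la(F)$. The elements of $L(V_j)$ are constant on branches. If all branches of a component are singletons, then $V$ is $3$-connected.

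\section{Three-connected arrangements}

In this section $V$ is $3$-connected and $|E|\geq4$.

\begin{definition}\label{types}
We call $V$ \emph{Veronese} if it is as in Example \ref{veronese} with $3\leq r\leq|E|-3$. We call $V$ \emph{self-dual} if it is not Veronese, $r\geq3$, and $V^\perp=wV$ for some $w\in T$. Otherwise $V$ is \emph{ordinary}.
\end{definition}

A finite subset $P$ of a real vector space \emph{covers} $V$ if some affine map takes $P$ bijectively to $C(V)$. Integral affine relations in $P$ then hold exactly among the critical points, because $L(V)$ is torsion free. A valuation above $\la_e=0$ gives an affine function $v(x_e/x_f)$ on $P$ with exactly two values. By Lemma \ref{delete} its level sets cover $V\backslash e$ and $V/e$. If some nonzero vector is a difference of two points in each of the two level sets, then $L(V\backslash e)\cap L(V/e)\neq1$.

\begin{lemma}\label{product}
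\begin{enumerate}
\item[(i)] If $L(V\backslash e)\cap L(V/e)\neq1$, then $V\backslash e$ and $V/e$ are $3$-connected.
\item[(ii)] $V$ is not covered by a product $P_1\times P_2$ with $|P_i|\geq2$. In particular $L(V)\otimes\Q$ is an irreducible $W$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|E|$.

(i) Choose an irreducible Galois submodule $N$ of the intersection, tensored with $\Q$. By Lemma \ref{sum} and (ii), the module $L(V\backslash e)\otimes\Q$ is a sum of pairwise nonisomorphic irreducible modules, one for each component. So $N$ belongs to a component of $V\backslash e$, and likewise to a component of $V/e$. Two elements $f,g$ lie in the same branch exactly when $z_f/z_g$ is trivial on $N$. Indeed, for different branches, Lemma \ref{delete} applied to the component gives a ratio with $v(z_f/z_g)=1$. Hence the two components have the same branches. For any branch $F$,
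\[
\kappa_V(F)+\kappa_V(F\cup e)=\kappa_{V\backslash e}(F)+\kappa_{V/e}(F)+1=3 .
\]
There are at least four branches and $V$ is $3$-connected, so $|F|=1$.

(ii) An affine function with two values on $P_1\times P_2$ depends on only one factor. Fix $e$ and a valuation above $\la_e=0$, and say its function depends on $P_1$. By (i) both minors are $3$-connected. By induction both level sets in $P_1$ are points, so $|P_1|=2$.

Suppose some valuation above some coordinate hyperplane gives a function of $P_2$. Then also $|P_2|=2$. The minors $V\backslash e$ and $V/e$ then have $\beta=2$, equal sizes and different ranks. This contradicts \eqref{small}.

So each ratio $z$ of two points with the same $P_1$-coordinate is a unit above all coordinate hyperplanes. Fix $f\neq e$. The only other hyperplane $\la(F)=0$ containing $\Sigma=\{\la_e=\la_f=0\}$ has $F$ or $E-F$ equal to $\{e,f\}$. It does not occur in Lemma \ref{escape}, since $\{e,f\}$ is neither a parallel nor a series pair. Therefore, on the normalization of $\Lambda$ in $\widetilde K$, the ratio $z$ is a unit at every point above the generic point of $\Sigma$. Reducing along $\la_e=0$, we find that all ratios for $V/e$ are units above $\la_f=0$. But $V/e$ is $3$-connected with $\beta\geq2$, so this contradicts Lemma \ref{delete}.
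\end{proof}

Let $\delta(V)$ be the codimension in $V\otimes\overline K$ of the linear span of the critical points. This makes sense for any connected $V$.

\begin{lemma}\label{span}
If the matroid of $V$ is neither graphic nor $M^*(K_5)$, then $\delta(V)=0$.
\end{lemma}

\begin{proof}
Let $V'$ and $V'\backslash e$ be connected. Lemma \ref{delete} gives $\delta(V')\leq\delta(V'\backslash e)$. If $V'/e$ is also connected, it gives $\delta(V')\leq\delta(V'/e)$, because the points of $C(V'\backslash e)$ lie outside $V'/e$. Clearly $\delta=0$ for $U_{2,4}$ and $\delta=1$ for $M(K_4)$. Contracting rim elements and deleting parallel ones, we get $\delta=0$ for all whirls and $\delta\leq1$ for $M(\mathcal W_4)$.

Next consider $M^*(K_{3,3})$. Its realization $V'$ has coordinates $u_i-u_j$, for the edges of the wheel with hub $0$ and rim $1234$, together with $x_e=u_1-u_2+u_3-u_4$. For a critical point of the wheel $V'\backslash e$, pair $y$ with the vector $(u_i^2-u_j^2)$. This gives
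\[
\sum\la_{ij}(u_i+u_j)=0 .
\]
Since $\delta\leq1$, these critical points span this hyperplane. In $V'/e$ the edges $12$ and $34$ are parallel, so its critical points do not change when $\la_{12}$ and $\la_{34}$ vary with fixed sum. If one of them lay on the hyperplane, then $u_1+u_2=u_3+u_4$ would hold on $V'/e$, which is false. So $\delta(V')=0$ by Lemma \ref{delete}.

A $3$-connected regular matroid with an $M(K_5)$ minor and no $M(K_{3,3})$ minor is $M(K_5)$ \cite{Sey}. With Tutte's excluded minors for graphic matroids, this shows that $V$ has a minor $U_{2,4}$ or $M^*(K_{3,3})$. By the Splitter Theorem \cite{Sey}, \cite[Ch.~12]{Ox2}, there is a chain of single deletions and contractions through $3$-connected matroids from $V$ to a whirl or to $M^*(K_{3,3})$. Here $U_{2,4}$ counts as a whirl. The lemma follows.
\end{proof}

\begin{lemma}\label{central}
Suppose $V$ is covered by a centrally symmetric set with at least four points. Then every $V\backslash e$ and $V/e$ is $3$-connected with beta invariant $\beta/2$. Moreover $V$ has no triangles or triads, and $V^\perp=wV$ for some $w\in T$. If $r=3$, then $V$ is Veronese.
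\end{lemma}

\begin{proof}
The symmetry exchanges the level sets of any affine function with two values. So Lemma \ref{product}(i) applies to every $e$. The minors have at least four elements, hence no parallel or series pairs, and so $V$ has no triangles or triads.

Write $x\mapsto\bar x$ for the symmetry of $C(V)$. Then $w=\la/(x\bar x)\in T(\overline K)$ is independent of $x$. The critical points of $V^\perp$ are the vectors $\la/x=w\bar x$. Thus $w$ carries the span of $C(V)$ onto that of $C(V^\perp)$, and
\[
r-\delta(V)=|E|-r-\delta(V^\perp).
\]
Suppose $\delta(V)>0$. As $M^*(K_5)$ has triads, $V$ is graphic. The graph has $r+1$ vertices, all of degree at least four, so $|E|\geq2r+2$. Then $\delta(V^\perp)>0$, and dually $|E|\leq2r-2$, which is absurd. So $\delta(V)=0$, and dually $\delta(V^\perp)=0$. Hence $wV=V^\perp$. This equation has at most one solution in $T$, so $w$ is constant.

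If $r=3$, the relation $\sum w_ex_e^2=0$ on $V$ puts the six points of the dual plane on a conic. It is smooth since no three of them are collinear.
\end{proof}

\begin{lemma}\label{hyper}
If $\Delta(j,m)$ covers $V$ and $2\leq j\leq m-2$, then $V$ is Veronese and $|E|=m+2$.
\end{lemma}

\begin{proof}
For $m=4$ apply Lemma \ref{central}. The minors have $\beta=3$ and odd size $2r-1$, so $r=3$ by \eqref{small}.

Let $m\geq5$. Up to normalization, the only affine functions with two values on $\Delta(j,m)$ are the coordinates. So $V\backslash e$ and $V/e$ are covered by $\Delta(j,m-1)$ and $\Delta(j-1,m-1)$, in some order. These have the same edge vectors, so both minors are $3$-connected. One of the two polytopes is not a simplex. By induction its minor $V'$ is Veronese on $m+1$ elements, with parameter $a$, say. By Example \ref{veronese} the covering map of $V'$ preserves dimension, so it takes edges to edges.

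Hence the other minor $V''$ has two critical points of the form $(a-t_1)u$ and $(a-t_2)u$. Then $u$ and $au$ lie in $V''$. Put
\[
V^{(k)}=\{u\mid u,au,\ldots,a^ku\in V''\}.
\]
Since $(a-t_1)u$ is a generic point of $\PP(V'')$, the space $V^{(1)}$ has codimension at most one in $V''$. Multiplication by $a$ embeds $V^{(k)}/V^{(k+1)}$ in $V^{(k-1)}/V^{(k)}$. The chain can stop only at an $a$-stable subspace. Such a subspace is spanned by coordinate vectors, so it is zero. Therefore each step has codimension one, and $V''=w''\C[a]_{<\dim V''}$, where $w''$ spans the last nonzero term.

We now have $V/e=w'\C[a]_{<r-1}\subset V\backslash e=w\,\C[a]_{<r}$. Write $w'=wp(a)$ with $\deg p<r$. There are more than $r$ coordinates $a_f$, so the polynomials $a^ip$ with $i\leq r-2$ successively have degree less than $r$. Thus $\deg p\leq1$, and $x_e$ is proportional to evaluation at the zero of $p$ in $\PP^1$. This zero differs from all $a_f$. After a change of coordinate on $\PP^1$ we see that $V$ is Veronese.
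\end{proof}

\begin{proposition}\label{classify}
If $V$ is ordinary, then $C(V)$ is a simplex and $W=S_\beta$. If $V$ is self-dual, then $C(V)$ is a cross-polytope with antipode $\bar x=\la/(wx)$, and $W\supseteq W(D_{\beta/2})$. In that case $V$ has no triangles, $r\geq4$ and $\beta\geq2r$.
\end{proposition}

\begin{proof}
By Proposition \ref{roots} and Lemma \ref{product}, $C(V)$ is a minuscule orbit of an irreducible root system, and is not a cube of dimension at least two. It carries an affine function with two values. Such a function is proportional to a minuscule coweight. In types $E_6$ and $E_7$ the level sets would have sizes $1,16,10$ and $1,27,27,1$, so these types do not occur.

No half-cube of dimension $k\geq5$ covers $V$. Indeed its functions with two values are the coordinates. So both minors would be $3$-connected and covered by half-cubes of dimension $k-1$. By induction we may take $k=5$. Both minors are then covered by centrally symmetric sets, and have equal ranks by Lemma \ref{central}. This is absurd.

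Thus $C(V)$ is a hypersimplex or a cross-polytope. For ordinary $V$, Lemmas \ref{central} and \ref{hyper} leave only the simplex.

If $V$ is self-dual, then $x\mapsto\la/(wx)$ is a central symmetry of $C(V)$, and $\beta>2$ by \eqref{small}. So $C(V)$ is a cross-polytope, and Lemma \ref{central} applies. It gives $r\geq4$ and excludes triangles. The minor $V\backslash e$ has odd size, so it is not $M^*(K_5)$. If it were graphic, the relation $\sum w_fx_f^2=0$ would read $\sum w_{ij}(u_i-u_j)^2=-w_e(\sum c_iu_i)^2$. Comparing mixed terms, all $c_i$ would be nonzero and the graph would be complete. But there are no triangles. So $\delta(V\backslash e)=0$, and $\beta/2\geq r$.
\end{proof}

\section{The Gauss--Manin connection in the $\bnbc$-frame}

We return to $E=\{0,\ldots,n\}$. A \emph{family} is a morphism $s\mapsto V_s$ from a smooth irreducible variety $S$ to the Grassmannian, with constant simple connected matroid. It is \emph{trivial} if all $V_s$ lie in one $T$-orbit. The \emph{type} of a $3$-connected family is the type of its general member (Definition \ref{types}). Replacing $S$ by a dense Zariski open subset does not change the monodromy group, and we do so freely. In particular the components of the $V_s$ form families.

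Let $A^\cdot$ be the Orlik--Solomon algebra, generated by the forms $\om_i=d\log\alpha_i$. Put $\om_\la=\sum\la_i\om_i$ and $H_\la=A^\ell/\om_\la A^{\ell-1}$. This space does not depend on $s$. For nonresonant $\la$ it is $H^\ell(M,\calL_\la)$ \cite{ESV,STV}. It has a basis consisting of the $\bnbc$ forms $\Xi(B)$, whose coefficients are polynomials in $\la$ depending only on the ordered matroid \cite{FT}. So the Gauss--Manin connection has the form $\nabla=d+\Omega_\la$ on $H_\la\otimes\mathcal O_S$. For a base $B\cup\{0\}$ write $\om_B=\bigwedge_{i\in B}\om_i$. The following is known \cite{Ter,CO}.

\begin{lemma}\label{connection}
Each $\Omega_\la[\om_B]$ is a sum of terms $l(\la)\,d\log f\otimes[\om_{B'}]$, where $l$ is an integral linear form and $f$ is a unit on $S$.
\end{lemma}

\begin{proof}
We must compute $\om_\la\wedge\om_B$ on the total space. For $i\notin B$ write $\alpha_i=\sum_{j\in B\cup0}f_j\alpha_j$, with $\alpha_0=1$. Each $f_j$ is zero or a unit, since the matroid is constant. Then
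\[
\om_i\wedge\om_B=\sum_{f_j\neq0}d\log f_j\wedge\frac{f_j\alpha_j}{\alpha_i}\,\om_B .
\]
On the fibers the last factor is $\pm\om_{(B-j)\cup i}$ for $j\neq0$, and all these factors add up to $\om_B$.
\end{proof}

Thus $\nabla$ has regular singularities, and $\Omega_{\ep\la}=\ep\,\Omega_\la$ on $H_{\ep\la}=H_\la$. In the $\bnbc$-frame the entries of $\Omega_\la$ and the coordinates of each $[\om_B]$ are rational in $\la$. A common denominator and a bound for their degrees can be chosen depending only on the matroid.

Next we recall Varchenko's Bethe vectors \cite{Var2}. Let
\[
Q=\Big\{u\in\C^E\ \Big|\ \sum\la_eu_e=0\Big\}\Big/\,\C(1,\ldots,1),
\]
with the nondegenerate form $\sum\la_eu_eu'_e$. It has dimension $n-1$ and is dual to $A^1/\C\om_\la$. So $H_\la^*$ is a subspace of $\bigwedge^\ell Q$, independent of $s$. Let $\la$ be general. At a critical point $x$ the logarithmic tangent space $\sT_x=x^{-1}V/\C(1,\ldots,1)$ lies in $Q$. The line $b_x=\bigwedge^\ell\sT_x$ evaluates forms at $x$, so it lies in $H_\la^*$.

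The form on $\sT_x$ is minus the Hessian of $\log U_\la$, so it is nondegenerate. For $x'\neq x$ the vector $x'/x\in\sT_x$ is orthogonal to $\sT_{x'}$. Hence the lines $b_x$ give an orthogonal decomposition of $H_\la^*$. At a critical point $d\log U_\la$ has no component along the fiber. Therefore, for a tangent vector $\xi$ to $S$, the transpose of $\Omega_\la(\xi)$ acts on $b_x$ by the scalar
\begin{equation}\label{eigen}
\theta_x=\xi\big(\log U_\la(x(s))\big)=\sum_e\la_e\,\xi\big(\log x_e(s)\big).
\end{equation}

We attach to a $3$-connected family a connected group $G\subseteq SL(H_\la)$ with simple Lie algebra $\frg$.

For an ordinary family put $G=SL(H_\la)$.

For a Veronese family $H_\la^*=\bigwedge^\ell Q$, and we let $G$ be the image of $SL(Q)$. By Example \ref{veronese}, $\sT_{x_I}$ is spanned by the vectors $(a-t_i)^{-1}$ with $i\in I$. Also $\theta_{x_I}$ is a constant plus a sum over $i\in I$.

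For a self-dual family $\dim Q=2\ell$, and the wedge product is a $(-1)^\ell$-symmetric form on $H_\la^*$. We have $\sT_{\bar x}=\sT_x^\perp$. So this form pairs $b_x$ nontrivially with $b_{\bar x}$ and with no other line, and it is nondegenerate. Let $G$ be the identity component of its isometry group. Here $\theta_x+\theta_{\bar x}$ is independent of $x$.

In each case the $b_x$ are the weight lines of a maximal torus of $G$, and $\Omega_\la(\xi)$ is a scalar plus an element of its Lie algebra. By Proposition \ref{classify} and Example \ref{veronese}, the weights satisfy exactly the same affine relations as the points of $C(V)$.

For a $2$-sum we have $Q=Q_1\oplus Q_2$, where a vector on one side is extended by its value at $p$. For a glued critical point, $\sT_x=\sT_{x_1}\oplus\sT_{x_2}$ and $\theta_x=\theta_{x_1}+\theta_{x_2}$. Hence, for any family, $\calH_\la$ is the tensor product of a rank one system and the systems $\calH_j$ of its components. A trivial family has scalar monodromy. We define $G$ to be the product of the groups $G_j$ of the nontrivial component families, acting on this tensor product.

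The group $G$ is determined by $\la$, the matroid, and the list of nontrivial components with their types. It is defined and varies algebraically on a dense Zariski open set $\Lambda^\circ\subset\Lambda$ which depends only on these discrete data. We also remove from $\Lambda^\circ$ the zeros of the common denominator above. By continuity $\Omega_\la$ takes values in $\C\oplus\frg$ for all nonresonant $\la\in\Lambda^\circ$. So parallel transport lies in $\C^*G$.

\begin{proposition}\label{lie}
For general $\la$, the Lie algebra $\frl$ generated by the values of $\Omega_\la$ contains $\frg$.
\end{proposition}

\begin{proof}
We may compute $\frl$ over $K$. First let the family be $3$-connected and nontrivial. Choose a general $s$ and a tangent vector $\xi$ at $s$ whose image $\dot V\in\operatorname{Hom}(V,\C^E/V)$ is not tangent to the $T$-orbit of $V=V_s$. Realizations of a binary matroid are projectively unique. So the matroid is not binary, and $\delta(V)=0$ by Lemma \ref{span}.

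The derivative of the critical value of $\log U_\la$ with respect to $\la$ is $\log x$. Suppose $\theta_x$ were independent of $x$. Differentiating in $\la$, so would be $\gamma=\xi(\log x)$, taken modulo $(1,\ldots,1)$. Then $\dot V$ would agree with multiplication by $\gamma$ on all critical points, hence on $V$. This contradicts the choice of $\xi$.

Therefore $x'/x\mapsto\theta_{x'}-\theta_x$ defines a nonzero $W$-equivariant map $L(V)\otimes\Q\to\widetilde K$. It is injective by Lemma \ref{product}. So $\Omega_\la(\xi)$ has simple spectrum, and its eigenvalues on the root spaces of $\frg$ are distinct and nonzero. Thus $\frl\otimes\widetilde K$ is the sum of its diagonal part and some root spaces. The set of these roots is stable under $W$.

Suppose this set is empty or, in the symplectic case, consists of long roots. Then all values of $\Omega_\la$ preserve the lines $b_x$, respectively the planes $b_x+b_{\bar x}$. By simplicity of the spectrum near $(s,\xi)$, these subspaces stay constant when $s$ moves. Such a plane contains only two decomposable lines, since $\sT_x\cap\sT_{\bar x}=0$ and $\ell\geq2$. So in both cases $x^{-1}V_s$ is constant, which again contradicts the choice of $\xi$.

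Hence the set contains a root, short in the symplectic case. By Proposition \ref{classify} and Example \ref{veronese}, $W$ is transitive on such roots. Their root spaces generate $\frg$.

In general, $\frl$ projects onto each $\frg_j$. Choose $\xi$ as above for all nontrivial components at once. The modules $L(V_j)\otimes\Q$ are pairwise nonisomorphic, so their sum injects into $\widetilde K$. Again $\frl\otimes\widetilde K$ is a sum of its diagonal part and root spaces, so it contains each $\frg_j$.
\end{proof}

\section{Monodromy of $H^\ell(M,\calL_\la)$}

Fix a family, and put $\Gamma=\pi_1(S)$. Write $t=\exp(2\pi i\la)\in\TT=(\C^*)^n$, and let $\TT^\circ$ be the Zariski open set of nonresonant $t$. Cohomology with coefficients in the universal rank one local system shows that the monodromy representations $\rho_t$ form an algebraic family over $\TT^\circ$, defined over $\Q$.

Every $t\in\TT^\circ$ has a logarithm in $\Lambda^\circ$, so $\rho_t(\Gamma)\subset\C^*G$. Call $t$, or $\la$, \emph{good} if the Zariski closure of the projective image of $\rho_t$ has dimension $\dim G$. Equivalently, the closure of $\rho_t(\Gamma)$ contains $G$. Let $Z\subset\TT^\circ$ be the set of points which are not good. It is stable under $\Aut(\C)$.

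\begin{proposition}\label{fixed}
The set $Z$ is the intersection of $\TT^\circ$ with a finite union of torsion translates of proper subtori.
\end{proposition}

\begin{proof}
We first show that $Z$ is closed. By Jordan's theorem there is an $N$ such that $N$th powers commute in every finite subgroup of $GL_{\beta^2}(\C)$. Let $\Gamma'$ be the normal subgroup of $\Gamma$ generated by the commutators $[a^N,b^N]$. Let $d(t)$ be the dimension of the span of $\Ad\rho_t(\Gamma')$ in $\End(\End H_\la)$. Let $d_G$ be that of the span of $\Ad G$. Then $d(t)\leq d_G$, with equality for good $t$.

Conversely, suppose $d(t)=d_G$. The Lie algebra of the closure of the projective image is then $G$-stable, so it is an ideal of $\frg$. If it missed a simple factor, $\Gamma$ would act on that factor through a finite group and $\Gamma'$ would act trivially. This contradicts $d(t)=d_G$. So $Z=\{d(t)<d_G\}$, which is closed.

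Next we show that $Z\neq\TT^\circ$. Take $\la$ general. Up to the orientation of $\gamma$, the monodromy of $d+\ep\Omega_\la$ along a loop $\gamma$ is $1+\ep\int_\gamma\Omega_\la+O(\ep^2)$. A linear combination of forms $d\log f$ with zero periods is zero. So the periods of $\Omega_\la$ span the same space as its values. By Proposition \ref{lie}, the leading terms of iterated commutators of $N$th powers span $[\frl,\frl]=\frg$. Taking products, the span of $\Ad\rho(\Gamma')$ has leading terms filling the associative algebra generated by $1$ and $\ad\frg$. Thus $\ep\la$ is good for small $\ep\neq0$.

The last step follows Simpson \cite{Sim} and Budur--Wang \cite{BW}. By spreading out and specializing, there is a family defined over $\overline\Q$ with the same representations $\rho_t$. Since the singularities are regular, the closure of the monodromy group is the differential Galois group \cite{Katz}. By Lemma \ref{connection}, the set of $\la$ above $Z$ is therefore stable under $\Aut(\C/\overline\Q)$.

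Let $Z_0$ be a component of $Z$. Choose $\la$ above $Z_0$, above no other component, and on no $\overline\Q$-subvariety of dimension less than $\dim Z_0$. Let $Y$ be its Zariski closure over $\overline\Q$. The conjugates of $\la$ are dense in $Y$ in the classical topology. So $\exp(2\pi iY)\subseteq\overline{Z_0}$, and $\dim Y=\dim Z_0$. By Ax's theorem \cite{Ax}, the Zariski closure of the exponential of an irreducible variety is a translated subtorus. Hence $Y$ is given by equations $u\cdot\la=g$ with $u$ integral, and $\overline{Z_0}$ by the equations $t^u=e^{2\pi ig}$. Both are defined over $\overline\Q$. The Gelfond--Schneider theorem gives $g\in\Q$.
\end{proof}

It remains to bound $Z$ independently of the family. Let $\mathcal P$ be the set of positive $a\in\R^E$ with $a(E)=r$ and $a(F)<\rk F$ for all proper nonempty $F$. This is the relative interior of the matroid polytope, and it has dimension $n$ because the matroid is connected. Fix a base $B\cup\{0\}$ with indicator vector $\mathbf 1_{B\cup0}$, and put
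\[
O=(\mathbf 1_{B\cup0}-\mathcal P)\cap\Lambda^\circ,\qquad \eta=[\om_B].
\]
The set $O$ is nonempty and open in $\Lambda_\R$. By the \emph{values} of a section of a flat bundle we mean its values in a flat trivialization on the universal cover of $S$.

\begin{lemma}\label{hodge}
Let $\la\in O$ be rational and nonresonant. Then $\calH_\la$ is a complex summand of a polarizable rational variation of Hodge structure of weight $\ell$, and its $(\ell,0)$-part is the line spanned by $\eta$. The identity component $J$ of the closure of its monodromy group is semisimple and is normalized by the Hodge cocharacters. The lines spanned by the values of $\eta$ lie in one closed $J$-orbit $X_J\subset\PP(H_\la)$. For each $k$, the values of $\eta^k$ span an irreducible $J$-submodule of $\Sym^kH_\la$.
\end{lemma}

\begin{proof}
Multiplication by $U_\la$ identifies $H_\la$ with an eigenspace in the cohomology of a finite cyclic cover of $M$. On the wonderful compactification, $\calL_\la$ has nontrivial monodromy around every boundary divisor. So this eigenspace equals its compactly supported analogue, and it is pure. After shrinking $S$ we get the required variation. Its $(\ell,0)$-part consists of the square integrable forms $gU_\la\om_B$ with $g$ regular on $M$.

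Write $\la=\mathbf 1_{B\cup0}-a$. Then $U_\la\om_B$ is the projective volume form divided by $\prod x_e^{a_e}$. It is square integrable because $a(F)<\rk F$ for all proper nonempty flats. Since $a_e>0$, the function $g$ can have no poles, so it is constant.

The group $J$ is semisimple by \cite[4.2.9]{Del}. We pass to a finite cover of $S$ on which $J$ is the whole closure. By the theorem of the fixed part \cite{Sch}, the $J$-invariant tensors form constant variations. So the Hodge cocharacters $h_s$ normalize $J$ and are constant modulo $J$; compare \cite{And}. They form a continuous family of cocharacters of the reductive group $J\cdot h_{s_0}(\C^*)$, so they are conjugate under $J$. The line $\C\eta(s)$ is the top eigenspace of $h_s$. It is therefore stable under a parabolic subgroup, and is a highest weight line. This gives $X_J$. The span of the values of $\eta^k$ is monodromy invariant, and it lies in the irreducible module generated by the $k$th power of that line.
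\end{proof}

Consider the three sections
\[
\eta,\qquad \eta^2,\qquad \eta\wedge\nabla_\xi\eta
\]
of $\calH_\la$, $\Sym^2\calH_\la$ and $\bigwedge^2\calH_\la$. Here $\xi$ is an algebraic vector field. For general $\la$ we have $\eta\neq0$, since $\om_B$ does not vanish at critical points. If $G\neq1$, then for good $\la$ the line spanned by $\eta$ is not flat. So we can choose $\xi$ to make the third section nonzero for general $\la$. Let $m_1(\la),m_2(\la),m_3(\la)$ be the dimensions of the spans of their values. Let $m_i$ be the maximum of $m_i(\la)$ over nonresonant $\la\in\Lambda^\circ$.

\begin{lemma}\label{wronskian}
There is a nonzero polynomial $P(\la)$, of degree bounded in terms of $n$ alone, such that $m_i(\la)=m_i$ for $i=1,2,3$ whenever $\la\in\Lambda^\circ$ is nonresonant and $P(\la)\neq0$.
\end{lemma}

\begin{proof}
Choose \'etale coordinates on $S$. By the Wronskian criterion, $m_i(\la)$ is the rank over $\C(S)$ of the covariant derivatives of order at most $\beta^2$ of the $i$th section. Write these in the $\bnbc$-frame. By Lemma \ref{connection} and the remarks after it, clearing a fixed power of the common denominator leaves polynomials in $\la$ of bounded degree. Their coefficients are functions on $S$. For each $i$ take a nonzero minor of size $m_i$. Multiply the three minors and evaluate at a general point of $S$.
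\end{proof}

\begin{proposition}\label{criterion}
Let $\la\in O$ be rational and nonresonant, with $P(\la)\neq0$. Suppose that the family is $3$-connected, or that the induced weights are good for all its components. Then $\la$ is good.
\end{proposition}

\begin{proof}
We may assume $G\neq1$. We have $J\subseteq G$ and must prove equality.

Let the family be $3$-connected. Let $X_G\subset\PP(H_\la)$ be the closed $G$-orbit, and let $H^{(2)}\subseteq\Sym^2H_\la$ be the span of the squares of its points. A $G$-submodule containing a nonzero square contains $H^{(2)}$, since every orbit closure contains $X_G$. Applying this at a general good weight gives $m_2\geq\dim H^{(2)}$.

At our weight $\la$, the values of $\eta^2$ thus span an irreducible $J$-module of dimension at least $\dim H^{(2)}$. This module lies in $H^{(2)}$. For $SL$ and $Sp$ there is nothing to prove. For $SO$ the quotient $\Sym^2H_\la/H^{(2)}$ is a trivial module. In the Veronese case the monomial $\eta$ is decomposable, and parallel transport lies in $\C^*G$. So the module equals $H^{(2)}$, and the same quadrics vanish on $X_J$ and $X_G$. Highest weight orbits are cut out by quadrics (Kostant; see \cite{Lic}). Hence $X_J=X_G$.

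Now $X_G$ is a projective space, a Grassmannian, or a quadric of even dimension $\beta-2$. In the last case $r$ is odd, so $\beta\geq10$ by Proposition \ref{classify}. We use the theorem of Onishchik and Demazure \cite{Dem}. A connected semisimple group acting transitively on a flag variety $X$ of Picard number one maps onto $\Aut^0X$, with three exceptions: $Sp$ on a projective space, an odd orthogonal group on a spinor variety, and $G_2$ on the quadric of dimension five. Therefore $J=G$, unless $G=SL_\beta$ and $J=Sp_\beta$ with $\beta\geq4$.

In that case let $\psi$ be the $J$-invariant alternating form. The Hodge cocharacters are similitudes of $\psi$, so $\psi$ pairs the top Hodge piece only with the bottom one. Both are lines and $\beta\geq4$, so they are not adjacent. Griffiths transversality gives $\psi(\eta,\nabla_\xi\eta)=0$, whence $m_3(\la)<\binom\beta2$. But $\bigwedge^2$ is irreducible under $SL_\beta$, so a general good weight gives $m_3=\binom\beta2$. This contradicts $P(\la)\neq0$.

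Under the second hypothesis, $J$ maps onto each simple factor of $G$. Let $H'$ be the tensor product of the spaces attached to the nontrivial components. The $G$-module $H_\la$ is a multiple of the irreducible module $H'$, so $m_1\geq\dim H'$. By Lemma \ref{hodge}, $J$ has an irreducible submodule of dimension $m_1$ in $H_\la$. Hence $J$ is irreducible on $H'$. A tensor product of two nontrivial irreducible modules of one simple Lie algebra is reducible. So no simple factor of $J$ maps onto two factors of $G$, and $J=G$.
\end{proof}

Call two rational weights \emph{conjugate} if the corresponding points of $\TT$ are Galois conjugate. Conjugation preserves goodness and $c$-genericity.

\begin{lemma}\label{equi}
Let $O'\subset\Lambda_\R$ be nonempty and open, and let $d\geq0$. There is a $c$ such that, for every $c$-generic rational $\la$, no nonzero polynomial of degree at most $d$ vanishes at all conjugates of $\la$ in $O'$.
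\end{lemma}

\begin{proof}
Otherwise there are $k$-generic rational weights $\la^{(k)}$, and polynomials $P_k$ of norm one and degree at most $d$ vanishing at their conjugates in $O'$. Fix $0\neq u\in\Z^n$. The order $N_k$ of $u\cdot\la^{(k)}$ in $\Q/\Z$ tends to infinity. The mean of $t^u$ over the Galois orbit is the mean of the primitive $N_k$th roots of unity, which tends to zero. By Weyl's criterion the orbits become equidistributed in $\R^n/\Z^n$. So a limit of the $P_k$ is a nonzero polynomial vanishing on $O'$. This is absurd.
\end{proof}

\begin{theorem}\label{main}
For each $n$ there is a constant $c=c(n)$ with the following property. Take any family of essential arrangements of $n$ hyperplanes in $\C^\ell$, with constant connected matroid, over a smooth irreducible variety. Let $\la\in\C^n$ be $c$-generic. Then the Zariski closure $\mathrm{Mon}$ of the monodromy group of $H^\ell(M,\calL_\la)$ satisfies
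\[
G\subseteq\mathrm{Mon}\subseteq\C^*G .
\]
If the family is nontrivial and $3$-connected, then
\[
G=\begin{cases}
SL_\beta&\text{for an ordinary family},\\
Sp_\beta&\text{for a self-dual family with $\ell$ odd},\\
SO_\beta&\text{for a self-dual family with $\ell$ even},\\
\bigwedge^\ell SL_{n-1}&\text{for a Veronese family}.
\end{cases}
\]
In general $G$ is the product of these groups over the nontrivial $3$-connected components of the family, acting on the corresponding tensor factors.
\end{theorem}

\begin{proof}
For given $n$ there are finitely many matroids and finitely many lists of types, hence finitely many sets $O$. Choose $c\geq1$ as in Lemma \ref{equi}, for all these sets and for the degree bound of Lemma \ref{wronskian}. Choose it to work for all smaller $n$ as well.

Let $\la$ be rational and $c$-generic. It has a conjugate $\la'\in O$ with $P(\la')\neq0$. If the family is $3$-connected, $\la'$ is good by Proposition \ref{criterion}, and so is $\la$. For any other family, take the branch containing $0$ as the hyperplane at infinity of each component. The weights induced by $\la'$ are then $c$-generic, hence good. So Proposition \ref{criterion} applies again.

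Thus every torsion point of $Z$ satisfies $t^u=1$ for some nonzero $u$ with $\max|u_i|\leq c$. By Proposition \ref{fixed} the torsion points are Zariski dense in $Z$. Hence $Z$ contains no $c$-generic point.
\end{proof}

\section{Special cases}

Throughout this section $\la$ is $c(n)$-generic.

\begin{example}
Let $\ell=1$ and $n\geq3$. The integrals are Lauricella's functions $F_D$, and the monodromy is a specialization of the Gassner representation. Every nontrivial family is ordinary. So the projective monodromy is Zariski dense in $PGL_{n-1}$ on every algebraic curve in the moduli space of $n+1$ ordered points on $\PP^1$.
\end{example}

\begin{example}
Consider the moduli space of $n+1$ hyperplanes in general position in $\PP^\ell$, with $2\leq\ell\leq n-3$. Here $\beta=\binom{n-1}\ell$. The projective monodromy on an irreducible subvariety of positive dimension is dense in $PGL_\beta$, with two exceptions. The subvariety may lie in the Veronese locus or, when $n=2\ell+1$, in the locus of self-associated configurations. For eight planes in $\PP^3$ there are exactly three possible groups $G$:
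\[
\textstyle SL_{20}\supset Sp_{20}\supset\bigwedge^3SL_6 .
\]
They belong to general octads, to Cayley octads, and to octads on a twisted cubic.
\end{example}

\begin{example}
The discriminantal arrangement of \cite{SV} consists of the hyperplanes $u_i=z_j$ and $u_i=u_k$ in $\C^\ell$, where $z_1,\ldots,z_m$ are distinct. Let $\ell\geq2$ and $m\geq3$. Its matroid is simple and has $M(K_{\ell+2})$ as a spanning restriction. So it is $3$-connected and has triangles, hence it is ordinary. Let $z$ run over any algebraic curve which is not contained in an orbit of the affine group. Then $G=SL_\beta$, with $\beta=(m-1)m\cdots(m+\ell-2)$.
\end{example}

The determinant of the matrix of hypergeometric integrals was evaluated for real arrangements in \cite{DT}, as Varchenko had conjectured. For ordinary families the determinant is the only possible source of algebraic relations.

\begin{corollary}
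Take a nontrivial ordinary $3$-connected family, and a flat basis $\Delta_1,\ldots,\Delta_\beta$ of twisted cycles. The $\beta^2$ integrals $\int_{\Delta_i}U_\la\,\Xi(B)$, for $B\in\bnbc$, generate a field of transcendence degree $\beta^2-1$ over $\C(S)$ if their determinant is algebraic. Otherwise they are algebraically independent over $\C(S)$.
\end{corollary}

\begin{proof}
They generate the Picard--Vessiot field of $\nabla$. Its transcendence degree is $\dim\mathrm{Mon}$, and $\mathrm{Mon}\supseteq SL_\beta$.
\end{proof}

\begin{remark}
Nonresonance alone is not enough for Theorem \ref{main}. Schwarz's list contains nonresonant weights with finite monodromy, already for $\ell=1$ and $n=3$. Also, for rational $\la$ the theorem treats one eigenspace of the cyclic cover at a time. It does not exclude isomorphisms between conjugate eigenspaces on a subvariety.
\end{remark}

\begin{thebibliography}{99}

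\bibitem{And} Andr\'e, Y.: Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, Compositio Math. {\bf 82} (1992), 1--24.

\bibitem{Ax} Ax, J.: On Schanuel's conjectures, Ann. of Math. {\bf 93} (1971), 252--268.

\bibitem{BKU} Baldi, G., Klingler, B., Ullmo, E.: On the distribution of the Hodge locus, Invent. Math. {\bf 235} (2024), 441--487.

\bibitem{BH} Beukers, F., Heckman, G.: Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent. Math. {\bf 95} (1989), 325--354.

\bibitem{Bry} Brylawski, T.: A combinatorial model for series-parallel networks, Trans. Amer. Math. Soc. {\bf 154} (1971), 1--22.

\bibitem{BW} Budur, N., Wang, B.: Cohomology jump loci of quasi-projective varieties, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 48} (2015), 227--236.

\bibitem{CO} Cohen, D., Orlik, P.: Gauss--Manin connections for arrangements, II. Nonresonant weights, Amer. J. Math. {\bf 127} (2005), 569--594.

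\bibitem{Del} Deligne, P.: Th\'eorie de Hodge II, Publ. Math. IH\'ES {\bf 40} (1971), 5--57.

\bibitem{DM} Deligne, P., Mostow, G. D.: Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ. Math. IH\'ES {\bf 63} (1986), 5--89.

\bibitem{Dem} Demazure, M.: Automorphismes et d\'eformations des vari\'et\'es de Borel, Invent. Math. {\bf 39} (1977), 179--186.

\bibitem{DGS} Denham, G., Garrousian, M., Schulze, M.: A geometric deletion-restriction formula, Adv. Math. {\bf 230} (2012), 1979--1994.

\bibitem{DT} Douai, A., Terao, H.: The determinant of a hypergeometric period matrix, Invent. Math. {\bf 128} (1997), 417--436.

\bibitem{ESV} Esnault, H., Schechtman, V., Viehweg, E.: Cohomology of local systems on the complement of hyperplanes, Invent. Math. {\bf 109} (1992), 557--561; Erratum, {\bf 112} (1993), 447.

\bibitem{FT} Falk, M., Terao, H.: $\beta${\bf nbc}-bases for cohomology of local systems on hyperplane complements, Trans. Amer. Math. Soc. {\bf 349} (1997), 189--202.

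\bibitem{IK} Iwasaki, K., Kita, M.: Exterior power structure on the twisted de Rham cohomology of the complements of real Veronese arrangements, J. Math. Pures Appl. {\bf 75} (1996), 69--84.

\bibitem{JKLM} Javanpeykar, A., Kr\"amer, T., Lehn, C., Maculan, M.: The monodromy of families of subvarieties on abelian varieties, arXiv:2210.05166.

\bibitem{Ji} Ji, C.: Convolution monodromy groups and the Shafarevich conjecture for hypersurfaces in tori, arXiv:2408.08482.

\bibitem{Kan} Kanarek, H.: Monodromy of hypergeometric functions arising from arrangements of hyperplanes, arXiv:alg-geom/9608031.

\bibitem{Katz} Katz, N.: A conjecture in the arithmetic theory of differential equations, Bull. Soc. Math. France {\bf 110} (1982), 203--239.

\bibitem{KKT} Kayser, L., Kretschmer, A., Telen, S.: Logarithmic discriminants of hyperplane arrangements, arXiv:2410.11675.

\bibitem{KM} Kita, M., Matsumoto, K.: Duality for hypergeometric period matrices, Proc. Japan Acad. Ser. A {\bf 71} (1995), 171--173.

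\bibitem{Kr} Kr\"amer, T.: Characteristic cycles and the microlocal geometry of the Gauss map, I, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 55} (2022).

\bibitem{LS} Lawrence, B., Sawin, W.: The Shafarevich conjecture for hypersurfaces in abelian varieties, arXiv:2004.09046.

\bibitem{Lic} Lichtenstein, W.: A system of quadrics describing the orbit of the highest weight vector, Proc. Amer. Math. Soc. {\bf 84} (1982), 605--608.

\bibitem{MSTY} Matsumoto, K., Sasaki, T., Takayama, N., Yoshida, M.: Monodromy of the hypergeometric differential equation of type $(3,6)$, I, Duke Math. J. {\bf 71} (1993), 403--426.

\bibitem{OT} Orlik, P., Terao, H.: The number of critical points of a product of powers of linear functions, Invent. Math. {\bf 120} (1995), 1--14.

\bibitem{Ox1} Oxley, J.: On Crapo's beta invariant for matroids, Stud. Appl. Math. {\bf 66} (1982), 267--277.

\bibitem{Ox2} Oxley, J.: Matroid Theory, second edition, Oxford University Press, 2011.

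\bibitem{STV} Schechtman, V., Terao, H., Varchenko, A.: Local systems over complements of hyperplanes and the Kac--Kazhdan conditions for singular vectors, J. Pure Appl. Algebra {\bf 100} (1995), 93--102.

\bibitem{SV} Schechtman, V., Varchenko, A.: Arrangements of hyperplanes and Lie algebra homology, Invent. Math. {\bf 106} (1991), 139--194.

\bibitem{Sch} Schmid, W.: Variation of Hodge structure: the singularities of the period mapping, Invent. Math. {\bf 22} (1973), 211--319.

\bibitem{Sey} Seymour, P.: Decomposition of regular matroids, J. Combin. Theory Ser. B {\bf 28} (1980), 305--359.

\bibitem{Sim} Simpson, C.: Subspaces of moduli spaces of rank one local systems, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 26} (1993), 361--401.

\bibitem{Ter} Terao, H.: Moduli space of combinatorially equivalent arrangements of hyperplanes and logarithmic Gauss--Manin connections, Topology Appl. {\bf 118} (2002), 255--274.

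\bibitem{Tsm} Terasoma, T.: Exponential Kummer coverings and determinants of hypergeometric functions, Tokyo J. Math. {\bf 16} (1993), 497--508.

\bibitem{Var1} Varchenko, A.: Critical points of the product of powers of linear functions and families of bases of singular vectors, Compositio Math. {\bf 97} (1995), 385--401.

\bibitem{Var2} Varchenko, A.: Bethe ansatz for arrangements of hyperplanes and the Gaudin model, Mosc. Math. J. {\bf 6} (2006), 195--210.

\bibitem{Vas} Vassiliev, V. A.: Topology of plane arrangements and their complements, arXiv:1407.7236.

\bibitem{Xu} Xu, J.: Zariski density of monodromy groups via Picard--Lefschetz type formula, arXiv:1609.04165.

\end{thebibliography}

\end{document}
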